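# The Price of Breadth: The Exact Trade-off Between Hallucination and Coverage in Language Generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much breadth a language generator can buy with a given amount of hallucination. Suppose it may hallucinate about $c\ln i$ times in total when the target is the $i$-th language of a countable collection. The best coverage that can be guaranteed for all collections is exactly $\min\{1/2,e^{-1/c}\}$ for deterministic generators. For randomized generators, in expectation, it is exactly $c(1-e^{-1/c})$ for $c\le1$ and $1-1/e$ for $c\ge 1$. The known optimal densities $1/2$ and $1-1/e$ are the endpoints of these curves. Our generators satisfy explicit finite bounds, simultaneously for every finite subset of the target that has a short description. For uncountable generatable collections of zero entropy, we show that hallucination rate $\beta$ buys breadth exactly $\beta/(1+\beta)$ in the worst case. This answers a question of Panigrahi, Wei and Zhang.

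## 1. Introduction

### 1.1 The model

A *language* is an infinite subset of $\mathbb N=\{1,2,\dots\}$, whose elements we call strings. We write $K[n]$ for the set of the $n$ smallest elements of $K$.

An adversary picks a target $K$ from a known collection $\mathcal C$ and lists all of it, without repetition, as $x_1,x_2,\dots$. Put $S_t=\{x_1,\dots,x_t\}$. In round $t$ the generator sees $x_t$. It then either outputs a string $z_t\notin S_t$ or abstains, written $z_t=\bot$. It gets no feedback, and its computation is unrestricted.

A *hallucination* is a round with $z_t\in\mathbb N\setminus K$. Let $\mathrm{err}$ be the total number of hallucinations, and let $O$ be the set of strings ever output. The generator has *breadth* $\alpha$ if
$$\liminf_{n\to\infty}\frac{\mathbb E\,|O\cap K[n]|}{n}\ge\alpha$$
for every target and every enumeration. For deterministic generators this is the lower density of Kleinberg and Wei [2]. For randomized generators the enumeration is fixed in advance, and both coverage and hallucinations are measured in expectation.

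Abstention separates the hallucinations caused by breadth from those caused by having to speak in every round. It can always be removed: run any never-abstaining generator $G_0$ alongside, and use its output in place of $\bot$. Coverage can only grow, and the hallucination bounds add. Our results therefore bound the *extra* hallucinations needed to make an arbitrary generator broad.

If the languages have an infinite common intersection, then $G_0$ need never err, so abstention makes no difference. All our impossibility results hold for such collections.

### 1.2 Previous results

Kleinberg and Mullainathan [1] showed that every countable collection can be generated with finitely many hallucinations. Three later lines of work are relevant.

**Breadth.** Kleinberg and Wei obtained breadth $1/8$ [2] and then the optimal deterministic value $1/2$ [3]. Cai, Li, Shen, Wang and Zhang [4] obtained the optimal randomized value $1-1/e$. They also extended both results to finitely many orderings of the strings at once. The validity guarantee in these theorems is that hallucinations eventually stop.

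**Number of hallucinations.** Kleinberg, Peale and Reingold [5], building on Joshi et al. [6], gave generators with $\lfloor\log_2N\rfloor$ hallucinations for $N$ languages and $O(\log i)$ for the $i$-th language of a countable collection. The first bound is optimal for deterministic generators that never abstain, up to an additive $1$ that depends on who moves first. These results give no breadth.

**Hallucination rates.** Panigrahi, Wei and Zhang [7] allowed hallucination in a $\beta$ fraction of the rounds and proved strict hierarchies for uncountable collections. They gave collections on which more hallucination does not improve breadth. They asked whether it ever does, and asked for a precise account of its role. Sparse hallucination is known to help in modified models, with deadlines [8] or with a sufficiently sparse adversary [9].

### 1.3 Results

A *budget* is a sequence $m=(m_1,m_2,\dots)$ of nonnegative reals. Let $B_{\rm det}(m)$ be the supremum of the $\alpha$ with the following property: every collection $(L_1,L_2,\dots)$ has a deterministic generator of breadth $\alpha$ that hallucinates at most $m_i$ times when the target is $L_i$. Define $B_{\rm rand}(m)$ in the same way for randomized generators. Put
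$$c(m)=\sup\Big\{r>0:\ \sum_i e^{-m_i/r}<\infty\Big\},\qquad \varphi(\rho)=\rho\,(1-e^{-1/\rho}),$$
with $\sup\emptyset=0$ and $e^{-1/0}=0$. For nondecreasing $m$ we have $c(m)=\liminf_i m_i/\ln i$.

**Theorem 1 (the exact trade-off).** *For every budget $m$, with $c=c(m)$,*
$$B_{\rm det}(m)=\min\{1/2,\ e^{-1/c}\},\qquad B_{\rm rand}(m)=\varphi(\min\{c,1\}).$$

The table gives the price of breadth $\alpha$, in hallucinations per unit of $\ln i$.

| breadth $\alpha$ | 0.01 | 0.1 | 0.25 | 1/2 | $1-1/e$ |
|---|---|---|---|---|---|
| deterministic | 0.22 | 0.43 | 0.72 | 1.44 | impossible |
| randomized | 0.01 | 0.10 | 0.26 | 0.63 | 1 |

The positive half of Theorem 1 follows from a stronger, non-asymptotic statement. A *weighting* of a countable set is a nonnegative function on it with sum at most $1$.

**Theorem 2 (finite bounds).** *Let $w$ be a positive weighting of a countable collection $\mathcal C$. Let $v$ be a weighting of the nonempty finite subsets of $\mathbb N$. Fix $0<\varepsilon\le1$ and put $\Lambda_F=\ln\frac{12}{\varepsilon v(F)}$.*

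*(a) For each $\alpha\in(0,1/2]$ there is a deterministic generator such that, for every $K\in\mathcal C$, every enumeration of $K$, and every nonempty finite $F\subseteq K$,*
$$\mathrm{err}\le\log_{1/\alpha}\frac{1+\varepsilon}{w(K)},\qquad |O\cap F|\ge\alpha|F|-\sqrt{|F|\Lambda_F/2}.$$
*For $\alpha=1/2$, the generator can be chosen never to abstain.*

*(b) For each $\rho\in(0,1]$ there is a randomized generator such that, with the same quantifiers,*
$$\mathbb E\,\mathrm{err}\le\rho\ln\frac{1+\varepsilon}{w(K)},\qquad \mathbb E|O\cap F|\ge\varphi(\rho)|F|-\sqrt{8|F|\Lambda_F}.$$

The *prefix weighting* gives the set $L_i[n]$ weight $\frac1{i(i+1)n(n+1)}$, adding the weights when sets coincide. With this weighting and its variants, the case $\alpha=1/2$ gives the following in the standard model without abstention.

* One generator makes at most $(1+o(1))\log_2 i+O(1)$ hallucinations on $L_i$ and covers $n/2-O(\sqrt{n\log(2in)})$ of its first $n$ strings, for every $n$ and every enumeration. Take $w(L_i)$ proportional to $1/(i\ln^2(i+1))$.
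* For $N$ languages, the bound $\lfloor\log_2N\rfloor$ of [5] holds together with coverage $n/2-O(\sqrt{n\log(2Nn)})$. Take $w=1/N$ and $\varepsilon=1/(2N)$.
* Breadth $1/2$ holds for countably many orderings at once, and inside every infinite decidable subset of the target at once. Spread $v$ over the prefixes of these countably many ordered sets.

Our last result is in the model of [7]. Generators there are deterministic, never abstain, and may repeat outputs. The *hallucination rate* is the $\limsup$ of the fraction of hallucinations among the first $t$ rounds. Say that a possibly uncountable collection $\mathcal C$ has *entropy at most $h$* if some weighting $v$ of the finite sets satisfies
$$\limsup_{n\to\infty}\frac1n\ln\frac1{v(K[n])}\le h\qquad\text{for all }K\in\mathcal C.$$
This holds, for example, if there are at most $e^{hn+o(n)}$ distinct sets $K[n]$.

**Theorem 3 (rates).**

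*(a) Suppose $\mathcal C$ has entropy at most $h$ and can be generated with hallucination rate $\beta_0$. Then for every $\beta\in(0,1]$ it can be generated with rate at most $\beta_0+\beta$ and breadth $\frac{\beta}{1+\beta}-\sqrt{h/2}$.*

*(b) There is a collection of entropy zero, generatable with no hallucinations, whose optimal breadth at rate $\beta$ is exactly $\frac\beta{1+\beta}$ for every $\beta\in[0,1]$.*

Part (b) answers the question of [7]: on one collection, every increase in the rate strictly increases the breadth. Part (a) shows that unlimited hallucination can fail to reach breadth $1/2$ only on collections of positive entropy.

### 1.4 Method

We put validity and coverage into a single potential. The adversary's next example was also available to the generator. A greedy output therefore lowers the potential at least as much as that example can raise it.

This principle is due to Erdős and Selfridge [10]; see Beck [11] for the biased form and [12] for discrepancy games. Raising the weight of a language on which the generator has erred comes from [5, 6].

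The randomized generator uses Ranking [13], which Cai et al. [4] first applied to generation, and we adapt its analysis by Devanur, Jain and Kleinberg [14]. We add prices for the risk of hallucination, chosen by a fixed-point argument. One family of covering hypergraphs gives both matching impossibility results.

## 2. The deterministic generator

A string is *fresh* in round $t$ if it lies outside $S_t\cup\{z_1,\dots,z_{t-1}\}$. The example $x_{t+1}$ is *stolen* if it is not among $z_1,\dots,z_t$. Every example is either stolen or in $O$, and never both.

**Lemma 4.** *Let $\alpha\in(0,1/2]$ and $\rho=\alpha/(1-\alpha)$, and let $v,\varepsilon,\Lambda_F$ be as in Theorem 2. Let $d_j:\mathbb N\to[0,1]$ be countably many functions with a weighting $(w_j)$, and set $d_j(\bot)=0$. There is a deterministic generator such that, on every sequence of distinct examples:*

1. *For all $j$ and $t$,*
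$$W_t(j):=w_j\prod_{s\le t}\Big(1+\frac{d_j(z_s)}\rho\Big)\big(1-d_j(x_{s+1})\big)\le1+\varepsilon.$$
2. *For every nonempty finite $F\subseteq\{x_1,x_2,\dots\}$, we have $|O\cap F|\ge\alpha|F|-\sqrt{|F|\Lambda_F/2}$.*

*If $\alpha=1/2$, the generator can be chosen never to abstain.*

**Proof.** Put $\mu_F=\alpha-\sqrt{\Lambda_F/(2|F|)}$, and call $F$ a *test* if $\mu_F>0$. For other sets, claim 2 is trivial. For a test $F$, let $\eta_F=1-\mu_F/\alpha\in(0,1)$ and
$$V_t(F)=\frac{\varepsilon v(F)}2\,(1-\eta_F)^{a_t(F)}(1+\rho\eta_F)^{b_t(F)}.$$
Here $a_t(F)=|F\cap\{z_1,\dots,z_t\}|$, and $b_t(F)$ counts the stolen strings of $F$ among $x_2,\dots,x_{t+1}$. The potential is
$$\Phi_t=\sum_jW_t(j)+\sum_FV_t(F),\qquad \Phi_0\le1+\varepsilon/2.$$

*The rule.* In round $t$ the generator knows every term of $\Phi_{t-1}$, which is finite by induction. For $z\notin S_t$, define the value and the risk of $z$ by
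$$q_t(z)=\mathbf 1[z\text{ is fresh}]\sum_{F\ni z}\eta_FV_{t-1}(F),\qquad \kappa_t(z)=\sum_jd_j(z)W_{t-1}(j).$$
The *score* is $\sigma_t(z)=q_t(z)-\kappa_t(z)/\rho$, with $\sigma_t(\bot)=0$. Let $\sigma_t^*$ be the supremum of the scores, including that of $\bot$. Choose $z_t$ with
$$\sigma_t(z_t)\ge\sigma_t^*-\delta_t,\qquad\text{where }\delta_t=\varepsilon2^{-t-1}.$$

*The potential stays bounded.* Write $z=z_t$ and $x=x_{t+1}$. If $x$ is stolen, then it was fresh in round $t$. Since $(1+y)(1-y')\le1+y-y'$ for $y,y'\ge0$,
$$W_t(j)-W_{t-1}(j)\le W_{t-1}(j)\big(d_j(z)/\rho-d_j(x)\big),$$
$$V_t(F)-V_{t-1}(F)\le\eta_FV_{t-1}(F)\big(\rho\,\mathbf 1[x\in F,\ x\text{ fresh}]-\mathbf 1[z\in F,\ z\text{ fresh}]\big).$$
Summing gives
$$\Phi_t-\Phi_{t-1}\le\rho\,\sigma_t(x)-\sigma_t(z)\le(\rho-1)\sigma_t^*+\delta_t\le\delta_t,$$
because $\rho\le1$ and $\sigma_t^*\ge0$. If $\alpha=1/2$, then $\rho=1$ and the sign of $\sigma_t^*$ is irrelevant, so the option $\bot$ can be dropped. In either case $\Phi_t\le1+\varepsilon$ for all $t$. This proves claim 1.

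*Coverage.* Let $F$ be a test of size $n$, and take $t$ with $F\subseteq S_t$. Write $\mu=\mu_F$ and $a=|O\cap F|$. Then $a_t(F)=a$ and $b_t(F)\ge n-a-1$, where the $1$ accounts for $x_1$. Also $1+\rho\eta_F=\frac{1-\mu}{1-\alpha}\le2$. From $V_t(F)\le2$ we get
$$\Big(\frac\mu\alpha\Big)^a\Big(\frac{1-\mu}{1-\alpha}\Big)^{n-a}\le\frac8{\varepsilon v(F)}<e^{\Lambda_F}.$$
The left side decreases in $a$. At $a=\mu n$ it equals $e^{nD(\mu\|\alpha)}$, where $D$ is binary relative entropy. By Pinsker's inequality, $nD(\mu\|\alpha)\ge2n(\alpha-\mu)^2=\Lambda_F$. Hence $a>\mu n$, which proves claim 2. ∎

**Proof of Theorem 2(a).** Apply Lemma 4 with $d_L(z)=\mathbf 1[z\notin L]$ and weight $w(L)$ for each $L\in\mathcal C$. Every example lies in $K$, and $1+1/\rho=1/\alpha$. So claim 1 gives $w(K)\,\alpha^{-\mathrm{err}}\le1+\varepsilon$. Claim 2 is the coverage bound. ∎

**Remark (fresh outputs).** Some papers require a fresh output in every round. Our coverage bounds hold in that model too, with finitely many hallucinations.

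Run our generator internally. Whenever it abstains or proposes a string already output, use the rule of Charikar and Pabbaraju [15]. Take the largest $k\le t$ such that the languages among $L_1,\dots,L_k$ containing $S_t$ have an infinite intersection, and output a fresh string from that intersection. Suppose $K=L_i$. Once $t$ exceeds $i$ and the size of every finite set that is an intersection of some of $L_1,\dots,L_i$, we have $k\ge i$. From then on these substitute outputs lie in $K$.

## 3. The randomized generator

Fix $\rho\in(0,1]$ and let $g(u)=1-e^{(u-1)/\rho}$. On $[0,1]$ this function is continuous and strictly decreasing, with $0\le g<1$ and $g(1)=0$. Direct integration gives
$$\int_0^\theta(1-g(u))\,du+\rho\,g(\theta)=\varphi(\rho)\qquad\text{for all }\theta\in[0,1].\tag{1}$$

### 3.1 Ranking with prices

Each string $z$ receives an independent uniform *rank* $u_z\in[0,1]$, once and for all. In round $t$ the generator chooses:

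* a finite *menu* $A_t\subseteq\mathbb N\setminus S_t$;
* a value $q_t(z)>0$ and a price $p_t(z)\ge0$ for each $z\in A_t$.

These choices depend only on $x_1,\dots,x_t$, and **not on the ranks**. The *utility* of $z\in A_t$ is $q_t(z)g(u_z)-p_t(z)$. The generator outputs the fresh menu string of largest positive utility, breaking ties toward smaller strings. It abstains if there is none. Let $U_t\ge0$ be the utility it obtains, with $U_t=0$ on abstention.

Fix the enumeration, and put $\gamma(x)=\mathbb E\big[g(u_x)\mathbf 1[x\in O]\big]$.

**Lemma 5.** *Suppose $x=x_{t+1}\in A_t$. There is a number $\tau(x)\in[0,1]$, determined by $x_1,\dots,x_{t+1}$, such that*
$$\mathbb E\,U_t\ge q_t(x)\tau(x)-p_t(x),\tag{2}$$
$$\Pr[x\in O]\ge\varphi(\rho)+\gamma(x)-\rho\,\tau(x).\tag{3}$$

**Proof.** Compare rounds $1,\dots,t$ with a *reduced run*. It uses the same ranks, values and prices, but $x$ is deleted from every menu. Let $O_s$ and $O'_s$ be the output sets of the real and reduced runs after round $s$. Let $U'$ be the utility obtained by the reduced run in round $t$. It does not depend on $u_x$.

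We claim that $O_s\subseteq O'_s\cup\{x\}$ for all $s\le t$. Assume this for $s-1$. Then every string available to the reduced run in round $s$ is available to the real run. Suppose the real run outputs $z\ne x$. Either $z\in O'_{s-1}$, or $z$ is available to the reduced run and is its best choice too. This proves the claim. The same comparison of available strings in round $t$ gives $U_t\ge U'$.

Define
$$\theta=\min\{u\in[0,1]:\ q_t(x)g(u)-p_t(x)\le U'\},\qquad\tau(x)=\mathbb E\,g(\theta).$$
The minimum exists because $g$ is continuous and $g(1)=0$. Taking expectations in $U_t\ge U'\ge q_t(x)g(\theta)-p_t(x)$ gives (2).

If the real run does not output $x$ by round $t$, then by induction the two runs coincide through round $t$. In that case $x$ is available in round $t$ and has utility at most $U_t=U'$, so $u_x\ge\theta$. Thus $u_x<\theta$ implies $x\in O$. Since $\theta$ is independent of $u_x$, identity (1) gives
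$$\Pr[x\in O]-\gamma(x)=\mathbb E\big[(1-g(u_x))\mathbf 1[x\in O]\big]\ge\mathbb E\int_0^\theta(1-g(u))\,du=\varphi(\rho)-\rho\,\tau(x).\qquad∎$$

For $x=x_1$, and for $x=x_{t+1}\notin A_t$, set $\tau(x)=1$. Then (3) still holds, because $\Pr[x\in O]\ge\gamma(x)$ and $\varphi(\rho)\le\rho$.

### 3.2 Proof of Theorem 2(b)

Now put $\eta_F=\sqrt{\Lambda_F/(2|F|)}$, and call $F$ a test if $\eta_F\le1/2$. For other sets the coverage bound is trivial. Define the following numbers in $[0,1]$:
$$e_s(L)=\Pr[z_s\in\mathbb N\setminus L],\qquad a_s(F)=\sum_{z\in F}\mathbb E\big[g(u_z)\mathbf 1[z_s=z]\big],\qquad b_s(F)=\tau(x_{s+1})\mathbf 1[x_{s+1}\in F].$$
Set
$$W_t(L)=w(L)\,\mathbf 1[x_2,\dots,x_{t+1}\in L]\,\exp\Big(\frac1\rho\sum_{s\le t}e_s(L)\Big),$$
$$V_t(F)=\frac{\varepsilon v(F)}2\prod_{s\le t}\big(1-\eta_Fa_s(F)\big)\big(1+\rho\eta_Fb_s(F)\big).$$
Let $\Phi_t$ be the sum of these terms over all languages and tests. They are deterministic functions of $x_1,\dots,x_{t+1}$. As before, $\Phi_0\le1+\varepsilon/2$ and we put $\delta_t=\varepsilon2^{-t-1}$. Assume that rounds $1,\dots,t-1$ have been defined and that $\Phi_{t-1}\le2$.

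*Values and menu.* Let
$$q_t(z)=\sum_{F\ni z}\eta_FV_{t-1}(F),\qquad A_t=\{z\notin S_t:\ q_t(z)>\delta_t\}.$$
Each test is finite and $\sum_FV_{t-1}(F)<\infty$, so $q_t(z)\to0$ as $z\to\infty$. Hence $A_t$ is finite.

*Prices.* Each candidate price vector $p\in[0,2e^{1/\rho}/\rho]^{A_t}$ determines the law of $z_t$. It therefore determines
$$W^+(L)=W_{t-1}(L)\,e^{e_t(L)/\rho},\qquad\kappa_t(z)=\sum_{L\not\ni z}W^+(L).$$
For a fixed $p$, the utilities of the menu strings are almost surely distinct and nonzero. The set of fresh strings does not depend on $p$. So almost surely the choice $z_t$ is locally constant at $p$, and its law is continuous in $p$.

By dominated convergence, $p\mapsto(\kappa_t(z)/\rho)_{z\in A_t}$ is a continuous map of the cube into itself. Brouwer's theorem gives a fixed point. We use it as the price vector, so that
$$p_t(z)=\kappa_t(z)/\rho\qquad\text{for all }z\in A_t.$$

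*The potential stays bounded.* Write $x=x_{t+1}$, and let abstention contribute $0$ to the expectations below. Since $1-e^{-y}\le y$,
$$\sum_L\big(W^+(L)-W_{t-1}(L)\big)\le\frac1\rho\sum_LW^+(L)\,e_t(L)=\mathbb E\,p_t(z_t).$$
Passing from $W^+$ to $W_t$ removes total weight $\kappa_t(x)$. For the tests,
$$\sum_F\big(V_t(F)-V_{t-1}(F)\big)\le\rho\,q_t(x)\tau(x)-\mathbb E\big[q_t(z_t)g(u_{z_t})\big].$$
Adding these contributions,
$$\Phi_t-\Phi_{t-1}\le\rho\,q_t(x)\tau(x)-\kappa_t(x)-\mathbb E\,U_t.$$
If $x\in A_t$, then $\kappa_t(x)=\rho\,p_t(x)$, and by (2) the right side is at most $(\rho-1)\mathbb E\,U_t\le0$. If $x\notin A_t$, it is at most $q_t(x)\le\delta_t$. Thus $\Phi_t\le1+\varepsilon$ for all $t$, which also completes the induction.

*Hallucinations.* The bound $W_t(K)\le1+\varepsilon$ for all $t$ gives $\mathbb E\,\mathrm{err}\le\rho\ln\frac{1+\varepsilon}{w(K)}$.

*Coverage.* Let $F\subseteq K$ be a test of size $n$, write $\eta=\eta_F$, and take $t$ with $F\subseteq S_t$. Put
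$$a=\sum_{x\in F}\gamma(x)=\sum_{s\le t}a_s(F),\qquad b=\sum_{x\in F}\tau(x).$$
The two expressions for $a$ agree because no string is output twice. Both $a$ and $b$ are at most $n$.

If $x_1\in F$, multiply $V_t(F)$ by the missing factor $1+\rho\eta\tau(x_1)\le2$. Now use $V_t(F)\le2$ and the inequality $\ln(1+y)\ge y-y^2$ for $y\ge-1/2$. We obtain
$$\eta(\rho b-a)-2\eta^2n\le\ln\frac8{\varepsilon v(F)}\le\Lambda_F.$$
So $\rho b-a\le\Lambda_F/\eta+2\eta n=\sqrt{8n\Lambda_F}$. Summing (3) over $x\in F$ gives
$$\mathbb E|O\cap F|\ge\varphi(\rho)n+a-\rho b\ge\varphi(\rho)n-\sqrt{8n\Lambda_F}.\qquad∎$$

## 4. Proof of Theorem 1

### 4.1 Achievability

If $c=0$, always abstain. Otherwise take $0<r<c$, so that $\sum_ie^{-m_i/r}<\infty$. Choose $i_0\ge1$ with $\sum_{i>i_0}e^{-m_i/r}\le1/4$. Define
$$w(L_i)=\frac1{2i_0}\quad(i\le i_0),\qquad w(L_i)=2e^{-m_i/r}\quad(i>i_0).$$
Apply Theorem 2 with $\varepsilon=1$ and the prefix weighting. Use $\alpha=\min\{1/2,e^{-1/r}\}$ in the deterministic case and $\rho=\min\{r,1\}$ in the randomized case.

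For each fixed target, $\Lambda_{K[n]}=O(\log n)$, so the breadth is $\alpha$ or $\varphi(\rho)$ respectively. The number of hallucinations on $L_i$ is at most $r\ln(2/w(L_i))$, in expectation in the randomized case. This equals $m_i$ for $i>i_0$, and $M_0:=r\ln(4i_0)$ for $i\le i_0$.

It remains to meet the first $i_0$ budgets. Run the generator internally, but suppress $z_t$ whenever $S_t\subseteq L_i$ and $z_t\notin L_i$ for some $i\le i_0$. The new generator never hallucinates on $L_1,\dots,L_{i_0}$.

A history with $S_t\subseteq L_i$ extends to an enumeration of $L_i$. So each $i\le i_0$ causes at most $M_0$ suppressions, whatever the true target. In the randomized case this holds in expectation, because the condition $S_t\subseteq L_i$ does not depend on the ranks. At most $i_0M_0$ outputs are lost, and the breadth is unchanged.

Letting $r\uparrow c$ shows that $B_{\rm det}(m)$ and $B_{\rm rand}(m)$ are at least the stated values.

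### 4.2 A hard collection

We use a standard random construction of Turán-type covering systems.

**Lemma 6.** *Let $k\ge1$, $0<\delta\le1$ and $n\ge2k^2/\delta$. An $n$-element set has a family of at most $3n\delta^{-k}$ subsets of size $k$ such that every subset of size at least $\delta n$ contains a member of the family.*

**Proof.** A uniformly random $k$-set lies in a given set of size at least $\delta n$ with probability at least
$$(\delta-k/n)^k\ge\delta^k\big(1-k^2/(\delta n)\big)\ge\delta^k/2.$$
Draw $\lceil2n\delta^{-k}\rceil$ such sets independently. By a union bound, they fail with probability at most $2^ne^{-n}<1$. ∎

Suppose $c<\infty$, and fix $r>c$. Let $N(M)=|\{i:m_i\le M\}|$, which may be infinite. We claim that
$$N(M)\ge M^8e^{M/r}\quad\text{for infinitely many integers }M.\tag{4}$$
Otherwise, for $c<r'<r$,
$$\sum_ie^{-m_i/r'}\le\sum_{M\ge1}N(M)e^{-(M-1)/r'}<\infty,$$
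which contradicts the definition of $c$.

Let $M$ be large, and let $I$ be an interval of $n=M^5$ integers. For each $k$ with $M<k\le M^2$, apply Lemma 6 to $I$ with $\delta=e^{-M/(rk)}\ge e^{-1/r}$. The union of these families has at most $3M^7e^{M/r}$ members, which we call *edges*. It has the following property.

> **(C)** If $M<k\le M^2$, then every subset of $I$ of size at least $e^{-M/(rk)}n$ contains an edge of size $k$.

Divide $\mathbb N$ into consecutive pieces $\{f_1,f_1'\},I_1,\{f_2,f_2'\},I_2,\dots$, where $|I_j|=M_j^5$. Let $P_j$ be the number of integers before $I_j$. Choose the numbers $M_j\to\infty$ successively, each satisfying (4), and so large that $P_j\le|I_j|/j$.

Put $L_1=\mathbb N$. For each edge $E$ of $I_j$, assign the language $\mathbb N\setminus E$ to an unused index $i$ with $m_i\le M_j$. Only finitely many indices were used before stage $j$, so by (4) there are enough if $M_j$ is large. Finally, give each index $i$ that is never used the language $\mathbb N\setminus\{f'_i\}$. All these languages are distinct and cofinite, and all contain $\{f_1,f_2,\dots\}$.

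A finite history that avoids an edge $E$ extends to an enumeration of $\mathbb N\setminus E$. Hence every generator that respects the budget has the following property.

> **(B)** As long as no string of an edge $E\subseteq I_j$ has been shown, the expected number of strings of $E$ output so far is at most $M_j$.

The target will be $\mathbb N$. The adversary shows the pieces in order, finishing each before it starts the next. It remains to specify the order inside a block $I=I_j$. Write $M,n,P$ for $M_j,|I_j|,P_j$. Since $P=o(n)$, the breadth is at most $\limsup_j\mathbb E|O\cap I|/n$.

### 4.3 Deterministic generators

While $I$ contains a string that has been neither shown nor output, the adversary shows one. When none is left, let $R$ be the set of unshown strings of $I$. All of $R$ has been output and all of $I\setminus R$ was stolen, so $O\cap I=R$. The adversary then shows $R$.

By (B), $R$ contains no edge of size $M+1$. By (C),
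$$|R|<e^{-M/(r(M+1))}\,n.$$
So the breadth is at most $e^{-1/r}$. Let $r\downarrow c$.

Moreover, all of $R$ was output within the first $P+n-|R|$ rounds. Hence $|R|\le(P+n)/2$, and the breadth is at most $1/2$. This last bound uses no edges, so it also holds when $c=\infty$. This proves the formula for $B_{\rm det}$.

### 4.4 Randomized generators

The adversary always shows the unshown string of $I$ that has the smallest probability of having been output so far. This rule depends on the law of the generator and not on its coins, so it defines a fixed enumeration. Let $\pi_\ell$ be that smallest probability when $\ell$ strings of $I$ remain. Then
$$\frac{\mathbb E|O\cap I|}n=\frac1n\sum_{\ell=1}^n\pi_\ell=\int_0^1\pi_{\lceil yn\rceil}\,dy.$$

*The bound from the budget.* Fix $y\in(e^{-1/r},1)$ and put $k=\lfloor M/(r\ln(1/y))\rfloor$. For large $M$ we have $M<k\le M^2$ and $y\ge e^{-M/(rk)}$. By (C), when $\lceil yn\rceil$ strings remain they contain an edge of size $k$. Each string of this edge has been output with probability at least $\pi_{\lceil yn\rceil}$. So (B) gives
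$$\pi_{\lceil yn\rceil}\le M/k=r\ln(1/y)+o(1).$$
The integrands lie in $[0,1]$, so the reverse Fatou lemma bounds the breadth by
$$\int_0^1\min\{1,\ r\ln(1/y)\}\,dy=r(1-e^{-1/r})=\varphi(r).$$
Letting $r\downarrow c$ gives $B_{\rm rand}(m)\le\varphi(c)$.

*The bound from one output per round.* The ceiling $1-1/e$ is due to [4, 13]. We verify it for our definition. The argument uses no edges, so it applies for every $c$.

When $\ell$ strings of $I$ remain, $P+n-\ell$ rounds have been played. So the expected number of remaining strings already output is at most
$$Q_\ell:=P+n-\ell-\sum_{i>\ell}\pi_i.$$
Therefore $\pi_\ell\le Q_\ell/\ell$, and for $\ell\ge2$,
$$\frac{Q_{\ell-1}}{\ell-1}=\frac{Q_\ell+1-\pi_\ell}{\ell-1}\ge\frac{Q_\ell}\ell+\frac1{\ell-1}.$$
Since $Q_n=P\ge0$, it follows that $Q_\ell\ge\ell\ln(n/\ell)$. Taking $\ell=\lceil n/e\rceil$,
$$\sum_{i=1}^n\pi_i\le\ell+\sum_{i>\ell}\pi_i=P+n-Q_\ell\le(1-1/e+o(1))\,n.$$
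So $B_{\rm rand}(m)\le\varphi(1)$. This completes the proof of Theorem 1. ∎

## 5. Hallucination rates: proof of Theorem 3

**Part (a).** Apply Lemma 4 with $\alpha=\beta/(1+\beta)$, so that $\rho=\beta$. Take $\varepsilon=1$ and the weighting $v$ that witnesses the entropy bound. Use the constant functions $d_k\equiv1/k$ on $\mathbb N$, with weights $2^{-k}$, for $k\ge2$. This application does not require $\mathcal C$ to be countable.

Claim 2 with $F=K[n]$ gives breadth $\alpha-\sqrt{h/2}$. Let $Y_t$ be the number of non-abstaining rounds among the first $t$. Claim 1 gives
$$2^{-k}\Big(1+\frac1{k\beta}\Big)^{Y_t}\Big(1-\frac1k\Big)^t\le2,\qquad\text{so}\qquad\limsup_{t\to\infty}\frac{Y_t}t\le\frac{-\ln(1-1/k)}{\ln(1+1/(k\beta))}.$$
The right side tends to $\beta$ as $k\to\infty$. Fill the abstentions with the outputs of a generator of rate $\beta_0$. The resulting rate is at most $\beta_0+\beta$.

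**Part (b).** Divide $\mathbb N$ into consecutive intervals $\{f_1\},H_1,I_1,\{f_2\},H_2,I_2,\dots$, where
$$n_j=j\cdot\min H_j,\qquad|H_j|=n_j^2,\qquad|I_j|=n_j.$$
Then $n_1=2$ and $n_{j+1}\ge2n_j$. Let $\mathcal C$ consist of all $K$ that contain every $f_j$ and that have one of two types at each stage $j$:

* **Type I:** $K\cap H_j=\emptyset$ and $I_j\subseteq K$.
* **Type H:** $H_j\subseteq K$, and $K\cap I_j$ is arbitrary.

A generator that outputs unshown strings $f_j$ never hallucinates.

*The entropy is zero.* Stage $j$ contributes at least $2^j$ strings to $K$. So $K[n]$ is determined by the types of the first $\lceil\log_2n\rceil+1$ stages, together with the sets $K\cap I_j$ for which $n_j^2\le n$. Those intervals $I_j$ have total length at most $2\sqrt n$. There are thus only $2^{O(\sqrt n)}$ distinct sets $K[n]$.

By part (a), breadth $\beta/(1+\beta)$ is attainable at rate $\beta$. For $\beta=0$ this is trivial.

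*No larger breadth is attainable.* Take a generator of rate at most $\beta$, and fix $\alpha$ with $\beta/(1+\beta)<\alpha<1$. We build a target and its enumeration stage by stage.

In stage $j$, first show $f_j$. At this point $T_j\le n_j/j$ strings have been shown, namely all the strings of $K$ before $H_j$. Next show strings of $I_j$ that have been neither shown nor output, until none remains. Let $R_j$ be the unshown part of $I_j$. As in §4.3, $R_j=O\cap I_j$, and all of $R_j$ was output in the first $T_j+n_j-|R_j|$ rounds.

* If $|R_j|\ge\alpha n_j$, choose type H with $K\cap I_j=I_j\setminus R_j$, and show $H_j$. The fraction of hallucinations in those first rounds is at least $\alpha/(1-\alpha+1/j)$.
* Otherwise choose type I, and show $R_j$. The prefix of $K$ ending with $I_j$ has $T_j+n_j$ strings, of which at most $T_j+\alpha n_j$ lie in $O$.

This produces a complete enumeration of some $K\in\mathcal C$. Since $\alpha/(1-\alpha)>\beta$, the first case occurs only finitely often. The second case therefore occurs infinitely often, and the breadth is at most $\alpha$. Let $\alpha\downarrow\beta/(1+\beta)$. ∎

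## 6. Limitations and open problems

Theorem 1 is a worst-case statement over collections, so a particular collection may admit a better trade-off. The randomized guarantees hold in expectation, and we do not know whether the whole curve $\varphi$ can be attained almost surely. We also do not know whether the square-root terms in Theorem 2 are necessary when only prefixes are tested, or whether Theorem 3(a) is tight for $h>0$. We make no claims about running time.
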